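\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{result}{Result}
\newcommand{\CNOT}{{\rm CNOT}}

\begin{document}

\title{Deterministic topological quantum computation with one parity measurement per two-qubit gate and three Majorana objects per qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The sparse-dense mixed encoding realizes a deterministic controlled-NOT (CNOT) gate with four Majorana objects per qubit and two fermion parity measurements. We lower both costs at once. Each qubit is stored in three Majorana objects, and any two-qubit gate is realized deterministically, without ancillas, by one measurement of the total parity of the six objects involved. Besides this measurement, the CNOT gate takes three exchanges. We prove that three objects per qubit is the minimum for any encoding whose one-qubit gates are free-fermion operations, that $N$ CNOT gates need $N$ measurements in the worst case, and that the weight six of the single measurement cannot be lowered. We also prove that no one-measurement CNOT gate exists in the sparse encoding, whatever ancillas are supplied. For devices limited to four-Majorana measurements, a second process runs any circuit of $N$ two-qubit gates with at most $3N/2$ measurements instead of $2N$, and a brickwork circuit with asymptotically one per gate.
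\end{abstract}

\maketitle

\section{Introduction}

Non-Abelian anyons store quantum information nonlocally and process it by braiding \cite{Kitaev,Nayak}. The most studied candidates are Majorana objects, either zero modes \cite{Ivanov} or chiral edge modes \cite{Lian,Zhan22}. How much their braids can do depends on the encoding. In the sparse encoding, each qubit occupies four Majorana modes of fixed parity. All one-qubit Clifford gates are then braids, but no braid is an entangling gate \cite{Bravyi06}. In the dense encoding, $n$ qubits share $2n+2$ modes. Braiding gives the CNOT gate for $n=2$ \cite{Georgiev}, but not the full Clifford group for larger $n$ \cite{Ahlbrecht}.

The usual remedy is to measure fermion parities. We call the number of modes in a measured parity its \emph{weight}. Bravyi and Kitaev obtained an entangling gate from two measurements and an ancillary pair \cite{BK}. The CNOT gate of Ref.~\cite{Zilberberg} takes three measurements and an ancillary qubit. Without physical braiding, the shortest sequences of Refs.~\cite{Tran,Zhang} have four. One can also track Clifford gates classically, but then the weights of later measurements grow with $n$ \cite{McLauchlan}.

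The sparse-dense mixed encoding \cite{DasSarma,Zhan22} uses one measurement to merge two sparse qubits into a dense block and a second to separate them after the braid. Zhan \emph{et al.} \cite{Zhan24} showed how to correct every outcome, so that $N$ CNOT gates run deterministically on $4n$ modes with $2N$ measurements and no ancillary qubit. Recent many-qubit studies use the same two measurements per gate \cite{Hodge,Frey}. To our knowledge, this is the lowest cost reported for general circuits with measurements of bounded weight.

In this work, we show that the return to the sparse encoding is unnecessary, and so is the fourth mode of each qubit. Three modes carry a qubit together with one composite Majorana operator that holds no logical information. A single measurement on two such composite operators turns a braid into a CNOT gate. The cost falls to $3n$ modes and $N$ measurements, and we prove matching lower bounds.

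The underlying algebra is old. It is the three-Majorana representation of a spin $1/2$, whose redundancy can be fixed by pairing the sites \cite{Shastry,Fu}. Two triples of zero modes have been treated as two qubits in proposed Bell tests \cite{Clarke,Romito}, and braids within a fixed six-mode block are well understood \cite{Georgiev,Lensky}. Enabling gates by fixing a gauge is familiar from subsystem codes \cite{Paetznick}. Our contribution is to change the pairing from gate to gate by measurement, and to determine the optimal cost of doing so.

The paper is organized as follows. In Sec.~II, we introduce the encoding and review the sparse-dense process in its language. In Sec.~III, we give two deterministic processes and discuss their efficiency. The lower bounds are proved in the Appendices.

\section{Majorana qubits, gauge parity, and topological quantum gates}

\subsection{The basis}

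Consider an even number $M$ of Majorana operators, $\{\gamma_p,\gamma_q\}=2\delta_{pq}$, acting on their Fock space ${\cal F}$. We assign three of them, $(\gamma_j^x,\gamma_j^y,\gamma_j^z)=(a_j,b_j,c_j)$, to each qubit $j=1,\dots,n$. Any remaining modes are called \emph{spare} and are denoted by $d,d',\dots$. Define
\begin{align}
X_j&=-ib_jc_j, & Y_j&=-ic_ja_j,\nonumber\\
Z_j&=-ia_jb_j, & \Gamma_j&=-ia_jb_jc_j.
\end{align}
The operators $(\sigma^x_j,\sigma^y_j,\sigma^z_j)=(X_j,Y_j,Z_j)$ obey the Pauli algebra of $n$ qubits. Each $\Gamma_j$ is Hermitian and squares to one. It commutes with the modes of its own triple and anticommutes with all others. Thus the $\Gamma_j$ and the spare modes form $M-2n$ anticommuting \emph{gauge Majorana operators}, which commute with every Pauli operator. Since
\begin{equation}
\gamma_j^\alpha=\sigma_j^\alpha\Gamma_j ,\label{factor}
\end{equation}
the two families generate all operators. Therefore
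\begin{equation}
{\cal F}={\cal L}\otimes{\cal G},
\end{equation}
where ${\cal L}=(\mathbb C^2)^{\otimes n}$ holds the logical state $\psi$ and ${\cal G}$ holds a gauge state $\chi$. We call this the \emph{triple encoding}. The total fermion parity acts on ${\cal G}$ alone, so its conservation does not restrict $\psi$.

We impose no condition on $\chi$. If $\chi$ happens to be an eigenstate of $i\Gamma_jd=a_jb_jc_jd$ for some spare mode $d$, we say that qubit $j$ is \emph{sparse}. The sparse encoding is the special case in which this holds for every $j$.

\subsection{One-qubit gates}

The exchange of two modes $u,v$ is
\begin{equation}
B(u,v)=\exp\Big(\frac{\pi}{4}uv\Big),\qquad B(v,u)=B(u,v)^{-1}.
\end{equation}
Exchanges of distant modes are products of exchanges of neighbors. Inside a triple,
\begin{equation}
B(b_j,a_j)=e^{-i\pi Z_j/4},\qquad B(c_j,b_j)=e^{-i\pi X_j/4},\label{local}
\end{equation}
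and these generate the one-qubit Clifford group. Universality also requires a non-Clifford phase gate $e^{\theta a_jb_j}=e^{i\theta Z_j}$. We take it from the platform, exactly as the sparse encoding does \cite{Zhan22,Hodge}. A qubit is read out by measuring the pair parity $Z_j$. It is initialized by the same measurement, followed if necessary by $X_j\propto B(b_j,c_j)^2$. None of these operations involves a fourth mode or depends on $\chi$.

\subsection{Two-qubit gates in the sparse-dense mixed encoding}

For $j\neq k$, Eq.~\eqref{factor} gives
\begin{equation}
i\gamma_j^\alpha\gamma_k^\beta=\sigma_j^\alpha\sigma_k^\beta\,Q_{jk},\label{cross}
\end{equation}
where
\begin{equation}
Q_{jk}=i\Gamma_j\Gamma_k=-i\,a_jb_jc_j\,a_kb_kc_k .
\end{equation}
Up to a sign convention, $Q_{jk}$ is the total parity of the six modes. It acts on ${\cal G}$ alone, and we call it a \emph{gauge parity}. By Eq.~\eqref{cross}, an exchange between two triples is an entangling gate as soon as $Q_{jk}$ has a known value.

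In the process of Ref.~\cite{Zhan24}, $i\Gamma_jd_j$ and $i\Gamma_kd_k$ are fixed at the start. The first measurement reads $id_jd_k$, which determines $Q_{jk}$ indirectly. The braid follows, and the second measurement restores $i\Gamma_jd_j$ and $i\Gamma_kd_k$. In the present language the second measurement changes only the gauge state, and the two spare modes serve only to learn $Q_{jk}$.

\section{Deterministic gates without returning to the sparse encoding}

In all counts below, we leave out the initialization and the final readout, which are common to all schemes.

\subsection{Process I: measuring the gauge parity directly}

A CNOT gate with control $j$ and target $k$ is performed in three steps.
\begin{enumerate}
\item Apply the exchange $B(a_k,c_j)$.
\item Measure $Q_{jk}$, with outcome $s=\pm1$.
\item Apply $B(b_j,a_j)^s$ and $B(c_k,b_k)^s$.
\end{enumerate}
If the modes are lined up as $a_j,b_j,c_j,a_k,b_k,c_k$, these are exchanges of three disjoint pairs of neighbors. The outcome decides only the handedness of the two outer ones.

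To verify the gate, let $\Pi_s=(1+sQ_{jk})/2$. By Eq.~\eqref{cross}, $B(a_k,c_j)=\exp(i\pi Z_jX_kQ_{jk}/4)$. Together with Eq.~\eqref{local}, this gives
\begin{align}
&B(b_j,a_j)^sB(c_k,b_k)^s\,\Pi_s\,B(a_k,c_j)\nonumber\\
&\quad=\exp\Big[\frac{i\pi s}{4}(Z_jX_k-Z_j-X_k)\Big]\Pi_s\nonumber\\
&\quad=e^{-i\pi s/4}\,\CNOT_{jk}\,\Pi_s .\label{cnot}
\end{align}
In the last line we used $\CNOT_{jk}=\exp[\pm i\pi(1-Z_j)(1-X_k)/4]$, valid for either sign. Up to a phase, $\psi\otimes\chi$ thus becomes $(\CNOT_{jk}\psi)\otimes\Pi_s\chi$. Both outcomes give the right logical state, for every $\chi$. The output is again in the triple encoding, so the next gate can start at once on any pair of qubits.

Every operation in Eq.~\eqref{cnot} commutes with $Q_{jk}$, and so does every one-qubit gate. Further gates on the same pair can therefore reuse the value of $s$. Any two-qubit unitary is a product of one-qubit gates and at most three CNOT gates \cite{Vidal}, so we have shown the following.

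\begin{result}\label{r1}
Any circuit on $n$ qubits with $N$ two-qubit gates can be run deterministically on $2\lceil 3n/2\rceil$ Majorana modes. It uses exchanges, one-qubit gates, and at most $N$ parity measurements of weight six.
\end{result}

For odd $n$, the one extra mode only makes $M$ even and is never touched. The gauge parities of disjoint gates commute, so a layer of gates takes a single round of measurements. Each measurement can be repeated without harming $\psi$. If $s$ is nevertheless misread in Eq.~\eqref{cnot}, the effect is the Pauli error $Z_jX_k$.

\subsection{Process II: measuring at most four modes}

Now suppose that, as in Ref.~\cite{Zhan24}, we start with $n$ sparse qubits on $4n$ modes and can measure only parities of weight two and four. We keep the $2n$ gauge Majorana operators grouped into pairs $(u,u')$, with every $iuu'$ known. Initially the pairs are $(\Gamma_j,d_j)$.

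Let $(u,u')$ and $(v,v')$ be two pairs, and measure $iuv$. The product
\begin{equation}
(iuu')(ivv')=-(iuv)(iu'v')
\end{equation}
commutes with the measurement and keeps its value. Afterwards $(u,v)$ and $(u',v')$ are therefore pairs with known parities, and the other pairs are unchanged. This is the teleportation step of Ref.~\cite{Bonderson}, applied to gauge operators, so $\psi$ is untouched.

Call qubits $j$ and $k$ \emph{bound} to each other if $(\Gamma_j,\Gamma_k)$ is a pair. Then $Q_{jk}$ is known, and Eq.~\eqref{cnot} yields any gate on them without a further measurement. A qubit that is not bound is sparse. To bind $j$ to $k$, we distinguish three cases.
\begin{enumerate}
\item[(a)] Both are sparse, with partners $d$ and $d'$. We measure $idd'$, of weight two.
\item[(b)] One of them, say $j$, is sparse with partner $d$, and $k$ is bound to $l$. We measure $i\Gamma_ld$, of weight four. This binds $j$ to $k$ and makes $l$ sparse.
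\item[(c)] Qubit $j$ is bound to $m$, and $k$ is bound to $l$. There are as many pairs of spare modes as bound pairs of qubits, so some pair $(d,d')$ exists. We measure $i\Gamma_md$, which makes $m$ and $j$ sparse, and continue as in (b).
\end{enumerate}
Let these cases occur $N_a$, $N_b$ and $N_c$ times, with $N_a+N_b+N_c\le N$. They change the number of bound pairs by $+1$, $0$ and $-1$, respectively. That number starts at zero, so $N_c\le N_a$ and hence $N_c\le N/2$. The total number of measurements is
\begin{equation}
N_a+N_b+2N_c\le N+N_c\le 3N/2 .\label{count}
\end{equation}
Of these, $N_b+2N_c\le N$ have weight four.

Regular circuits cost less. Consider a layer of a brickwork circuit on a line or a ring. Neighboring gates of the layer contain qubits that the preceding layer bound to each other. We execute the gates in their spatial order. Each gate then leaves one qubit of the next gate sparse, so only the first gate of the layer can fall under case (c). Thus $N_c$ is at most the depth.

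\begin{result}\label{r2}
Starting from the sparse encoding on $4n$ modes, any circuit with $N$ two-qubit gates can be run deterministically with at most $3N/2$ parity measurements of weight at most four. A brickwork circuit of depth $T$ on a line or a ring needs at most $N+T$, which is $1+O(1/n)$ per gate.
\end{result}

The output can be read directly from the $Z_j$. If a sparse output is wanted, the first measurement of case (c) releases each remaining bound pair, at a one-time cost of at most $n/2$.

\subsection{Efficiency of the processes}

Table~\ref{tab} compares the costs. For example, the ten-qubit circuit of Ref.~\cite{Hodge} has nine CNOT gates and uses 40 modes and 18 measurements. Process I needs 30 modes and nine measurements.

\begin{table}[h]
\caption{Cost of deterministic CNOT gates on $n$ qubits ($n$ even) when braiding is available.}\label{tab}
\begin{tabular}{lccc}
\hline\hline
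 & Modes & Measurements & Largest\\
 & & per gate & weight\\
\hline
Ref.~\cite{Zilberberg} & $4n$ + ancillas & 3 & 4\\
Refs.~\cite{Zhan24,Hodge} & $4n$ & 2 & 4\\
Process I & $3n$ & 1 & 6\\
Process II & $4n$ & $\le 3/2$ (average) & 4\\
\hline\hline
\end{tabular}
\end{table}

We now show that none of the three entries for Process I can be lowered, in the senses stated below. We allow a competing process every \emph{Gaussian unitary} for free, that is, every exponential of a real combination of the $\gamma_p\gamma_q$. These include all braids and all phase gates.

First consider a single gate. A \emph{one-measurement CNOT} consists of a Gaussian unitary, one parity measurement of any even weight, and a Gaussian unitary that depends on the outcome $s$. For each $s$ that can occur and all $\psi$, it must map $\psi\otimes\chi$ to a multiple of $(\CNOT_{12}\psi)\otimes\chi_s$. The gauge state $\chi$ may include any number of ancillary modes in any state, even a non-Gaussian one.

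\begin{result}\label{r3}
(i) If $\langle\chi|Q_{12}|\chi\rangle=0$, no Gaussian unitary alone performs $\CNOT_{12}$.

(ii) There is no one-measurement CNOT whose control qubit is sparse both at the input and at the output.

(iii) If $\chi$ is an eigenstate of $Q_{13}$ and $Q_{24}$, every one-measurement CNOT measures a parity of weight at least six.
\end{result}

The proof is in Appendix~\ref{appA}. Part (ii) shows that the two measurements of Ref.~\cite{Zhan24} are optimal for a gate that returns to the sparse encoding, so giving up that return is essential. The input in part (iii) arises in Process I after gates on the pairs $(1,3)$ and $(2,4)$. It is also case (c) of Process II.

Next, one might hope that several gates could share one measurement of large weight. In the worst case they cannot. Allow Gaussian unitaries, Gaussian ancillas, pair measurements and classical feed-forward for free. Call a parity measurement \emph{heavy} if its weight is at least four.

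\begin{result}\label{r4}
For every $N$, there are a layer of $N$ CNOT gates and an input in the triple encoding with the following property. Any process that produces the correct logical output, with any final gauge state, makes at least $N$ heavy measurements on average. If a process never makes more than $m$ of them, its logical fidelity is at most $2^{m-N}$.
\end{result}

This is proved in Appendix~\ref{appB}. The last bound is not restricted to the triple encoding.

\begin{result}\label{r5}
Let $n$ qubits be stored in any subspace ${\cal C}\cong(\mathbb C^2)^{\otimes n}\otimes{\cal K}$ of the Fock space of $M$ modes. Suppose that, for every qubit $j$, each gate $u$ of a universal one-qubit gate set is realized by a Gaussian unitary that preserves ${\cal C}$ and acts on it as $u_j\otimes w$, for some unitary $w$ on ${\cal K}$. Then $M\ge 3n$.
\end{result}

The proof is in Appendix~\ref{appC}. Since $M$ is even, Result~\ref{r1} attains this bound for every $n$.

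These are counts of ideal operations. A measurement of weight six will usually be harder than one of weight four. A triple also has no parity of its own, so it cannot by itself be protected against quasiparticle poisoning by a charging energy, as a sparse qubit can \cite{Karzig}. Which process has the lowest error rate depends on the device, and we do not address that question.

\section{Conclusions}

We have shown that three Majorana objects per qubit and one parity measurement per two-qubit gate suffice for deterministic quantum computation. Compared with the sparse-dense mixed encoding, this halves the number of measurements and removes a quarter of the modes. The number of modes, the worst-case number of measurements, and the weight of the single measurement all meet their lower bounds. With only the operations of the sparse-dense process, at most $3/2$ measurements per gate are needed. We do not know whether this last constant is optimal for long circuits.

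\appendix

\section{Gates with a single measurement}\label{appA}

We prove Result~\ref{r3}. We may take $\chi$ pure, by adding spare modes if necessary. We identify a real vector $v$ with the mode $\sum_pv_p\gamma_p$. A \emph{pair parity} is an operator $-iuv$ with $u,v$ orthonormal.

\emph{Bilinears on the encoded space.} Let $E$ be the isometry $\psi\mapsto\psi\otimes\chi$, and expand $E^\dagger(-iuv)E$ in Pauli strings. By Eq.~\eqref{cross}, the coefficient of $\sigma_j^\alpha\sigma_k^\beta$ is proportional to $\langle Q_{jk}\rangle$. By Eq.~\eqref{factor}, the coefficient of $\sigma_j^\alpha$ is $u^TJ_j^\alpha v$, where
\begin{align}
J^x_j&=b_j\wedge c_j-a_j\wedge\delta_j,\nonumber\\
J^y_j&=c_j\wedge a_j-b_j\wedge\delta_j,\\
J^z_j&=a_j\wedge b_j-c_j\wedge\delta_j.\nonumber
\end{align}
Here $u\wedge v=uv^T-vu^T$, and $\delta_j=\sum_d\langle i\Gamma_jd\rangle\,d$ is a vector in the span of the spare modes. We have $|\delta_j|\le1$, with equality exactly when qubit $j$ is sparse with partner $\delta_j$.

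The singular values of $J^z_j$ are $1$ on ${\rm span}(a_j,b_j)$, $|\delta_j|$ on ${\rm span}(c_j,\delta_j)$, and zero elsewhere. Hence
\begin{equation}
-iuv\,E=EZ_j\ \Rightarrow\ u,v\in
\begin{cases}{\rm span}(a_j,b_j),&|\delta_j|<1,\\ {\rm span}(a_j,b_j,c_j,\delta_j),&|\delta_j|=1,\end{cases}\label{plane}
\end{equation}
and cyclically for $X_j$ and $Y_j$.

\emph{Form of the process.} Move the first Gaussian unitary past the measurement. The measured operator $P$ is then, up to a phase, a product of $w$ orthonormal modes, where $w$ is its weight. It acts as $PvP=Rv$, where the symmetric matrix $R$ is $-1$ on the span of these modes and $+1$ on its complement. We allow $P=1$, which describes a process without measurement.

With $\Pi_\pm=(1\pm P)/2$ and $U=\CNOT_{12}$, the process obeys
\begin{equation}
\Pi_sE=\sqrt{p_s}\,G_s^\dagger E_sU .
\end{equation}
Here $G_s$ is Gaussian and $E_s\psi=\psi\otimes\chi_s$. By linearity, $p_s$ and $\chi_s$ do not depend on $\psi$. Choose the sign of $P$ so that $p_+\ge1/2$, and set $F=\Pi_+E/\sqrt{p_+}$. A prime will denote conjugation by $G_+$, as in $a_j'=G_+^\dagger a_jG_+$. The quantities $\delta_j'$ and $J_j'^\alpha$ are those of $\chi_+$, written in the primed modes. Then $\sigma_j'^\alpha F=F\,U^\dagger\sigma_j^\alpha U$.

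\emph{Step 1: $R$ is $+1$ or $-1$ on each primed triple. If $|\delta_j'|=1$, it takes the same value on $\delta'_j$.}

Since $PF=F$, we have $F^\dagger PSPF=F^\dagger SF$ for every bilinear $S$. Comparing the coefficients of $U^\dagger\sigma_j^\alpha U$ shows that $R$ commutes with all three $J_j'^\alpha$.

If $|\delta_j'|<1$, the $-1$ eigenspaces of the $(J_j'^\alpha)^2$ are the three coordinate planes of the primed triple. So $R$ preserves these planes, and $a_j',b_j',c_j'$ are eigenvectors of $R$. Their eigenvalues agree, because the $J_j'^\alpha$ map them into one another.

If $|\delta_j'|=1$, the $J_j'^\alpha$ are three anticommuting complex structures on ${\rm span}(a_j',b_j',c_j',\delta_j')$. They leave no nonzero proper subspace invariant, so $R$ is a scalar on this span.

In particular, $P$ commutes with every $\sigma_j'^\alpha$.

\emph{Step 2: Assume $\langle\chi|Q_{12}|\chi\rangle=0$. Let $S$ be a pair parity that commutes with $P$ and obeys $SF=F\tau$, with $\tau=\sigma_1^\alpha\sigma_2^\beta$. Then}
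\begin{equation}
p_+=p_-=\tfrac12,\qquad SPE=E\tau .\label{key}
\end{equation}

Indeed, $E^\dagger SE=p_+\tau+E^\dagger\Pi_-S\Pi_-E$. The left side has no $\tau$ component, and the last term has norm at most $p_-\le p_+$. This forces $p_\pm=1/2$. It also forces $F_-^\dagger SF_-$ to have $\tau$ component $-1$, where $F_-=\sqrt2\,\Pi_-E$. Both $SF_-\tau$ and $-F_-$ are isometries, and their normalized Hilbert--Schmidt product is one, so they are equal. Therefore $SPE=S\Pi_+E-S\Pi_-E=(\Pi_++\Pi_-)E\tau=E\tau$.

We apply Eq.~\eqref{key} to four primed Pauli operators:
\begin{align}
X_1'PE&=EX_1X_2, & Y_1'PE&=EY_1X_2,\nonumber\\
Y_2'PE&=EZ_1Y_2, & Z_2'PE&=EZ_1Z_2 .\label{four}
\end{align}
Multiplying these relations in pairs gives
\begin{equation}
Z_1'E=EZ_1,\quad X_2'E=EX_2,\quad X_1'Z_2'E=-EY_1Y_2 .\label{three}
\end{equation}
The inputs in (ii) and (iii) satisfy the assumption of Step 2, because they are eigenstates of an operator that anticommutes with $Q_{12}$.

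\emph{Proof of (i).} For $P=1$ we have $p_+=1$, which contradicts Eq.~\eqref{key}.

\emph{Proof of (ii).} Here $|\delta_1|=|\delta_1'|=1$. The operator $T'=i\Gamma_1'\delta_1'$ obeys $T'F=F$, and it commutes with $P$ by Step 1. Step 2 applies to both $X_1'$ and $X_1'T'=ia_1'\delta_1'$, with the same $\tau$. It follows that $T'PE=PE$, and so $T'E=E$.

By Eq.~\eqref{three}, both $Z_1'=-ia_1'b_1'$ and $Z_1'T'=ic_1'\delta_1'$ then act on the input as $Z_1$. By Eq.~\eqref{plane}, all four primed modes lie in ${\rm span}(a_1,b_1,c_1,\delta_1)$. Every bilinear of these modes preserves the range of $E$. Hence the isometry $PE=X_1'EX_1X_2$ has the same range as $E$. This contradicts $E^\dagger PE=p_+-p_-=0$.

\emph{Proof of (iii).} By Eq.~\eqref{factor}, a monomial in the unprimed modes is a Pauli string times a product of gauge operators. It contains $\Gamma_j$ exactly when it takes an odd number of modes from triple $j$. An even monomial has zero gauge expectation unless it commutes with $Q_{13}$ and $Q_{24}$, which gives the selection rule
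\begin{equation}
\Gamma_1\text{ occurs}\Leftrightarrow\Gamma_3\text{ occurs},\qquad
\Gamma_2\text{ occurs}\Leftrightarrow\Gamma_4\text{ occurs}.\label{rule}
\end{equation}
In particular, $\delta_1=\delta_2=0$. Equations~\eqref{plane} and \eqref{three} then give ${\rm span}(a_1',b_1')={\rm span}(a_1,b_1)$ and ${\rm span}(b_2',c_2')={\rm span}(b_2,c_2)$.

Expand $X_1'Z_2'=-b_1'c_1'a_2'b_2'$ in unprimed quartic monomials. The coefficients form a unit vector. A quartic monomial with Pauli string $Y_1Y_2$ has no room for a whole triple, so it contains neither $\Gamma_3$ nor $\Gamma_4$. By Eq.~\eqref{rule}, only $a_1c_1a_2c_2$ contributes to the last relation in Eq.~\eqref{three}. Its coefficient must have modulus one, so ${\rm span}(b_1',c_1',a_2',b_2')={\rm span}(a_1,c_1,a_2,c_2)$. We conclude that the primed triples 1 and 2 span the same six-dimensional space $V$ as the unprimed ones.

By Step 1, $P\propto P_{\rm in}P_{\rm out}$. Here $P_{\rm in}$ is the product of none, one or both of these primed triples, and $P_{\rm out}$ is a product of modes orthogonal to $V$. Set $A=X_1X_2X_1'$. It is an even operator built from the modes of $V$. It has no identity term, being a quartic monomial times a bilinear.

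Equation~\eqref{four} gives $E^\dagger APE=1$. So $AP$ contains a monomial $\mu$ that has trivial Pauli string and obeys Eq.~\eqref{rule}. Such a monomial contains each triple either wholly or not at all. Suppose now that $w\le4$. There are two cases.

If $P_{\rm in}$ is one triple, $P_{\rm out}$ is a single mode. Then $\mu$ contains neither triple 3 nor triple 4, and hence no mode of $V$. This is impossible, because $AP_{\rm in}$ is odd.

If $P_{\rm in}=1$, then $P_{\rm out}$ has at most four modes. So $\mu$ does not contain both triples 3 and 4, and hence not both triples 1 and 2. Since $A$ is even, $\mu$ contains neither of the latter. This is impossible, because $A$ has no identity term.

Therefore $w\ge6$. \hfill$\square$

\section{Measurement count for many gates}\label{appB}

We prove Result~\ref{r4}. The argument is in the spirit of the multiplicativity of the Gaussian fidelity for four-fermion states \cite{Dias,Reardon}. We need a version that allows an arbitrary gauge state, and we derive it directly.

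A pure Gaussian state is a joint eigenstate of $M/2$ pair parities built from an orthonormal basis of modes. We use two standard facts \cite{Bravyi05}. Gaussian unitaries and projections onto a pair parity map such states to multiples of such states. Also, for a Gaussian state $\phi$ and a unit vector $u$, there is a unit vector $v\perp u$ with $iuv\,\phi=\phi$.

\emph{The input.} Take $N$ groups of three qubits. In each group, put qubits 1 and 2 in the state $(|00\rangle+|11\rangle)/\sqrt2$, with $Q_{12}$ fixed. Put qubit 3 in $|0\rangle$, with $\Gamma_3$ paired with its counterpart in another group or with a spare mode. The parities $i\gamma_1^\alpha\gamma_2^\alpha$ and $-ia_3b_3$ are then fixed, and $c_3=Z_3\Gamma_3$ is also paired. So the input is Gaussian.

The layer applies $\CNOT_{23}$ in each group, and the correct output is $N$ copies of $(|000\rangle+|111\rangle)/\sqrt2$. Let $\Lambda$ be the projector onto this logical state, tensored with the identity on ${\cal G}$.

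\emph{Overlap with Gaussian states.} Within one group, let $\Lambda_0$ and $\Lambda_1$ project onto $|000\rangle$ and $|111\rangle$. We claim that every normalized Gaussian state $\phi$ obeys
\begin{equation}
\|\Lambda_0\phi\|+\|\Lambda_1\phi\|\le1 .\label{l1}
\end{equation}
This is clear if one term vanishes. Otherwise define
\begin{equation}
\xi=\frac1{\sqrt2}\Big(\frac{\Lambda_0\phi}{\|\Lambda_0\phi\|}+\frac{\Lambda_1\phi}{\|\Lambda_1\phi\|}\Big),
\end{equation}
and choose $v\perp a_1$ with $ia_1v\,\phi=\phi$. The operator $ia_1b_1=-Z_1$ has zero expectation in $\xi$. Any other $ia_1\gamma_q$ with $\gamma_q\neq a_1$ flips $Z_1$ and at most one of $Z_2,Z_3$, so its expectation also vanishes. Thus
\begin{equation}
|\langle\phi|\xi\rangle|^2\le\langle\xi|\tfrac12(1+ia_1v)|\xi\rangle=\tfrac12 ,
\end{equation}
which is Eq.~\eqref{l1}.

For $x\in\{0,1\}^N$, let $\Lambda_x$ be the product of these projectors over all groups. The projected states remain Gaussian, so applying Eq.~\eqref{l1} group by group gives $\sum_x\|\Lambda_x\phi\|\le1$. Since $\Lambda=\sum_x\Lambda\Lambda_x$ and $\|\Lambda\Lambda_x\|=2^{-N/2}$, we obtain
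\begin{equation}
\langle\phi|\Lambda|\phi\rangle\le2^{-N}.\label{fid}
\end{equation}

\emph{Removing the heavy measurements.} Let $r$ run over the complete outcome records of a process. Let $p_r$ be the probability of $r$, $m_r$ its number of heavy measurements, and $f_r$ the expectation of $\Lambda$ in its output.

We define a second process by replacing every heavy measurement of a parity $P$ with two fair coin tosses. One coin supplies the reported outcome, and the other decides whether $P$ is applied as a unitary. Up to a phase, $P$ is a product of double exchanges. The second process therefore outputs a mixture of Gaussian states and obeys Eq.~\eqref{fid}.

For either outcome $s$ and any $\rho\ge0$,
\begin{equation}
\tfrac12\Pi_s\rho\Pi_s\le\tfrac12\sum_{t=\pm}\Pi_t\rho\Pi_t=\tfrac14(\rho+P\rho P).
\end{equation}
The right side is the branch of the second process that reports $s$. All later operations preserve operator inequalities. Hence the unnormalized output of the second process for the record $r$ is at least $2^{-m_r}$ times that of the first. Summing over $r$ gives
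\begin{equation}
\sum_rp_rf_r\,2^{-m_r}\le2^{-N}.
\end{equation}
If every $f_r=1$, Jensen's inequality gives $\sum_rp_rm_r\ge N$. If every $m_r\le m$, we get $\sum_rp_rf_r\le2^{m-N}$. \hfill$\square$

\section{Minimal number of Majorana objects}\label{appC}

We prove Result~\ref{r5}. The Gaussian unitaries form the compact group ${\rm Spin}(M)$. Let $H$ be the closed subgroup of those that preserve ${\cal C}$ and act on it as $u_1\otimes\dots\otimes u_n\otimes w$. The logical action defines a continuous homomorphism $H\to SO(3)^n$. Its image is compact and dense, so it is onto.

In the Lie algebra of a compact group, every ideal has a complementary ideal. The Lie algebra of $H$ therefore contains a subalgebra $\mathfrak s\cong\mathfrak{su}(2)^{\oplus n}$ that maps isomorphically onto the logical generators. As a representation of $\mathfrak s$, the space ${\cal C}$ is the tensor product of $n$ spins $1/2$ with some representation on ${\cal K}$. Taking highest weights, we find in ${\cal F}$ an irreducible representation $W$ on which all $n$ factors of $\mathfrak s$ act nontrivially.

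The algebra $\mathfrak s\subset\mathfrak{so}(M)$ also acts on the space $\mathbb R^M$ of modes. Decompose this space into orthogonal irreducible subspaces $V_i$. Each element of $\mathfrak s$ acts on ${\cal F}$ as a sum of bilinears, one from each $V_i$.

Let $k_i$ be the number of factors that act nontrivially on $V_i$. The complexification of $V_i$ contains a tensor product of $k_i$ irreducible $\mathfrak{su}(2)$ representations, each of dimension at least two. We distinguish the following cases.
\begin{itemize}
\item If $k_i=1$, then $\dim V_i\ge3$, because $\mathfrak{so}(2)$ is Abelian.
\item If $k_i=2$, then $\dim V_i\ge6$, unless $V_i$ is the real four-dimensional representation $(\frac12,\frac12)$.
\item If $k_i=3$, then $\dim V_i\ge12$, because $(\frac12,\frac12,\frac12)$ is quaternionic and has real dimension 16.
\item If $k_i\ge4$, then $\dim V_i\ge2^{k_i}\ge3k_i$.
\end{itemize}
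Thus $k_i\le\frac13\dim V_i$, with the single exception of $(\frac12,\frac12)$.

On an exceptional $V_i$, the two factors are the two ideals of $\mathfrak{so}(4)$. In an orthonormal basis $\eta_1,\dots,\eta_4$, they are spanned by $\eta_1\eta_2\pm\eta_3\eta_4$ and the cyclic images under $1\to2\to3\to1$. On either eigenspace of $T_i=\eta_1\eta_2\eta_3\eta_4$, one of the two ideals acts as zero.

The $T_i$ commute with each other and with $\mathfrak s$, so a copy of $W$ lies in one of their joint eigenspaces. On that eigenspace, each of the $n$ factors must act through at least one $V_i$. An exceptional $V_i$ serves at most one factor, and any other serves at most $k_i$. In both cases the number is at most $\frac13\dim V_i$. Summing over $i$ gives $n\le M/3$. \hfill$\square$

\end{document}
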